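# The sharp second-order correlation inequality for increasing functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eldan bounded the covariance of two increasing functions from below in terms of their first two Fourier levels. He deduced that the logarithm in Talagrand's correlation inequality can be replaced by its square root when one function is antipodal. We prove the asymptotically optimal form of this bound. When the second level is large and positive, it improves the known bounds by an unbounded factor, up to a power of the first level. It gives a square-root-logarithm inequality for all pairs of increasing functions, and it determines the optimal asymptotic constants in the inequalities of Eldan and Talagrand. The main tool is a reverse hypercontractive inequality on the discrete cube that takes barycenters into account.

## 1. Introduction

Give $\{-1,1\}^n$ the uniform measure and write $f=\sum_S\hat f(S)\prod_{i\in S}x_i$. Logarithms are natural, and $z_\pm=\max(\pm z,0)$. For increasing $f,g:\{-1,1\}^n\to\mathbb R$ put
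$$W_k=\sum_{|S|=k}\hat f(S)\hat g(S),\qquad \sigma=\sqrt{\operatorname{Var}f\,\operatorname{Var}g}.$$
Then $0\le W_1\le\sigma$. If $W_1=0$, the functions depend on disjoint sets of variables. We therefore assume $W_1>0$ throughout, and set
$$L=\log\frac{\sigma}{W_1},\qquad \beta=\frac{W_2}{W_1}.$$

The dual of $g$ is $g^*(x)=1-g(-x)$, and $g$ is *antipodal* if $g=g^*$. Replacing $g$ by $g^*$ preserves $W_1$ and $L$ and changes the sign of $\beta$. In particular, $\beta=0$ when $g$ is antipodal.

"Boolean" means $\{0,1\}$-valued. For increasing Boolean $f$, the probability that coordinate $i$ is pivotal is $I_i(f)=2\hat f(\{i\})$. For a Boolean pair we write $\mathcal I=\sum_iI_i(f)I_i(g)=4W_1$. Then $L\le\log(1/\mathcal I)$.

### 1.1 Previous results

Let $f,g$ be increasing and Boolean. Talagrand [T] and Keller, Mossel and Sen [KMS] proved, respectively,
$$\operatorname{Cov}(f,g)\ge \frac{c\,\mathcal I}{\log(e/\mathcal I)},\qquad 
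\operatorname{Cov}(f,g)\ge c\sum_i\frac{I_i(f)I_i(g)}{\sqrt{\log\frac e{I_i(f)}\log\frac e{I_i(g)}}}.\tag{1}$$
Eldan [E] proved $\operatorname{Cov}(f,g)\ge cW_1\min\{(\log(e/W_1))^{-1/2},1/|\beta|\}$, along with coordinatewise and Gaussian versions. For antipodal $g$ his results give
$$\operatorname{Cov}(f,g)\ge \frac{c\,\mathcal I}{\sqrt{\log(e/\mathcal I)}},\qquad 
\operatorname{Cov}(f,g)\ge c\sum_i\frac{I_i(f)I_i(g)}{\sqrt{\log\frac{e}{I_i(f)I_i(g)}}}.\tag{2}$$

The strongest versions we know of are due to Chang, Li, Wang and Wang [CLWW]:
$$\operatorname{Cov}(f,g)\ge\frac{W_1}{16}\min\Big\{\frac1{\sqrt{1+L}},\frac1{\beta_-}\Big\},\qquad 
\operatorname{Cov}(f,g)\ge\frac{W_1}{6\sqrt{1+L}}\ \text{ if } g=g^*.\tag{3}$$
They also showed that the square root cannot be replaced by a smaller power, and they proved the level inequality $W_3\ge-2W_1L$.

Eldan's motivation was Chvátal's conjecture. Chang, Liu and Liu [CLL] have since proved it, by showing that
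$$\frac{2\operatorname{Cov}(f,g)\operatorname{Cov}(f,g^*)}{\operatorname{Cov}(f,g)+\operatorname{Cov}(f,g^*)}\ge\sum_{S\neq\emptyset}\hat g(S)^2\max_{i\in S}I_i(f).\tag{4}$$
This is a bound of a different kind, and we do not improve it. It does not supersede (2) or (3). For example, when $f=g$ is majority, (4) gives $O(n^{-1/2})$ while (3) gives a constant.

### 1.2 New results

Let $\varphi$ and $\Phi$ be the standard normal density and distribution function. Put
$$R(z)=\frac{\Phi(z)}{\varphi(z)}=\int_0^\infty e^{zx-x^2/2}\,dx,\qquad \bar L=L+\log(1+L)+6 .$$

**Theorem 1.** Let $f,g:\{-1,1\}^n\to\mathbb R$ be increasing. Then
$$\boxed{\ \operatorname{Cov}(f,g)\ \ge\ \frac{W_1}{2\sqrt{\bar L}}\;R\Big(\frac{\beta}{\sqrt{\bar L}}\Big).\ }\tag{5}$$
Moreover, along any sequence of such pairs with $L\to\infty$ and $\beta/L\to\alpha\in[0,1]$,
$$\frac{\operatorname{Cov}(f,g)}{\sigma}\ \ge\ \Big(\frac{W_1}{\sigma}\Big)^{\sqrt{1-\alpha^2}+o(1)} .\tag{6}$$

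In the setting of (6), the bound (3) gives only the exponent $1+o(1)$.

**Corollary 2.** For all increasing $f,g:\{-1,1\}^n\to\mathbb R$ the following hold.

(a) With no symmetry assumption,
$$\sqrt{\operatorname{Cov}(f,g)\operatorname{Cov}(f,g^*)}\ \ge\ \sqrt{\frac\pi8}\;\frac{W_1}{\sqrt{\bar L}}.$$

(b) We have $\operatorname{Cov}(f,g)\ge W_1(4\beta_-^2+8\bar L)^{-1/2}$. If $\beta\ge0$, then
$$\operatorname{Cov}(f,g)\ge\sqrt{\frac\pi8}\;\frac{W_1}{\sqrt{\bar L}}\;e^{\beta^2/(2\bar L)}.$$

(c) If $\operatorname{Cov}(f,g)\le A^{-1}W_1/\sqrt{\bar L}$ for some $A\ge3$, then $\operatorname{Cov}(f,g^*)\ge\frac15e^{A^2/8}\,W_1/\sqrt{\bar L}$.

(d) We have $\operatorname{Cov}(f,g)\ge W_1/(2\bar L)$, $\ |W_2|\le W_1\bar L$, and $W_3\ge\frac23W_1(\beta^2-\bar L)$.

Eldan's antipodal theorem follows from the case $g=g^*$ of (a). Since $\bar L\le6(1+L)$, part (b) gives (3) with the constants $\frac18,\frac14$ in place of $\frac1{16},\frac16$. Thus (5) is stronger than (3) for every pair $f,g$. Theorem 1 and Corollary 2 also hold in Gaussian space (Section 4.3).

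By (d), $|\beta|\le(1+o(1))L$ as $L\to\infty$. The next theorem shows that Theorem 1 is optimal across this range, even for asymptotically balanced Boolean functions.

**Theorem 3.** Let $\lambda_k\to\infty$ and $|b_k|\le\lambda_k$. There are increasing Boolean pairs $f_k,g_k$ with $\mathbb Ef_k,\mathbb Eg_k\to\frac12$, $L\sim\lambda_k$ and $\beta-b_k\to0$, such that:

(a) if $b_k/\sqrt{\lambda_k}$ is bounded above, the ratio of the two sides of (5) tends to $1$;

(b) if $b_k/\lambda_k\to\alpha\in[0,1]$, then (6) holds with equality;

(c) if $b_k=0$ for all $k$, then $g_k$ is antipodal and $W_3\sim-\frac23W_1L$.

Taking $b_k=0$ and $b_k=-\lambda_k$ shows that all the leading constants in Corollary 2(a) and (d) are optimal. In particular, for increasing Boolean functions with $\mathcal I\to0$,
$$\operatorname{Cov}(f,g)\ge\Big(\frac18-o(1)\Big)\frac{\mathcal I}{\log(1/\mathcal I)},\qquad
\operatorname{Cov}(f,g)\ge\Big(\sqrt{\frac{\pi}{128}}-o(1)\Big)\frac{\mathcal I}{\sqrt{\log(1/\mathcal I)}}\ \text{ if }g=g^*,$$
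and neither constant can be increased.

We also prove a coordinatewise inequality, in which $L$ is replaced by local quantities that can be much smaller. Let $w_i=\hat f(\{i\})\hat g(\{i\})$. For $\tau\in(0,1]$, define the noisy influences $N_i^\tau(f)=\sum_{S\ni i}\tau^{|S|-1}\hat f(S)^2$. When $w_i>0$, put
$$\beta_i=\frac1{2w_i}\sum_{j\ne i}\hat f(\{i,j\})\hat g(\{i,j\}),\qquad 
\lambda_i(\tau)=\log\frac{\sqrt{N_i^\tau(f)N_i^\tau(g)}}{w_i}\ \ge0 .$$
Terms with $w_i=0$ are omitted from the sums below.

**Theorem 4.** Let $f,g:\{-1,1\}^n\to\mathbb R$ be increasing, let $\tau\in(0,1]$, and put $L_i=(\lambda_i(\tau)+\frac32)/\tau^2$. Then
$$\operatorname{Cov}(f,g)\ge\sum_i\frac{w_i}{2\sqrt{L_i}}\,R\Big(\frac{\beta_i}{\sqrt{L_i}}\Big).\tag{7}$$
If $f,g$ are Boolean, then
$$\operatorname{Cov}(f,g)\ge\frac{\sqrt\pi}{8}\sum_i\frac{I_i(f)I_i(g)}{\sqrt{3+\log\frac1{I_i(f)I_i(g)}}}\quad\text{if }g=g^*,\tag{8}$$
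$$\operatorname{Cov}(f,g)\ge\frac18\sum_i\frac{I_i(f)I_i(g)}{\sqrt{\log\frac e{I_i(f)}\log\frac e{I_i(g)}}}\quad\text{in general}.\tag{9}$$
The constants $\sqrt\pi/8$ and $1/8$ are best possible.

*Example.* Inequality (7) can beat all of (1)–(4) by an unbounded factor, even for antipodal functions. Let $f,g$ be majorities on two sets of odd size $m$ that share $\lfloor m^{3/4}\rfloor$ variables. For a shared variable, $w_i\asymp1/m$. Also $\sum_iN_i^{1/2}(f)\le\operatorname{Var}f$, so symmetry gives $N_i^{1/2}(f)\le1/(4m)$, and likewise for $g$. Hence $\lambda_i(\frac12)=O(1)$, and (7) gives $\operatorname{Cov}(f,g)\ge cW_1\asymp m^{-1/4}$. The bounds (1)–(3) give $O(W_1/\sqrt{\log m})$, and (4) gives $O(m^{-1/2})$.

### 1.3 The main tool

Let $T_\rho$ multiply the $k$th Fourier level by $\rho^k$. Then $\langle u,T_\rho v\rangle=\mathbb E\,u(X)v(Y)$, where the pairs $(X_j,Y_j)$ are independent with law $P_\rho(x,y)=(1+\rho xy)/4$.

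For $u\ge0$ with $\mathbb Eu>0$, let $m(u)=\mathbb E[xu(x)]/\mathbb Eu\in\mathbb R^n$ be its barycenter. We call $u\ge 0$ a *density* if $\mathbb Eu=1$, and then write $\operatorname{Ent}u=\mathbb E[u\log u]$.

**Theorem 5.** Let $0\le\rho<1$. For densities $u,v$ on $\{-1,1\}^n$,
$$\log\langle u,T_\rho v\rangle\ \ge\ \frac{\rho\, m(u)\cdot m(v)-\rho^2(\operatorname{Ent}u+\operatorname{Ent}v)}{1-\rho^2}.\tag{10}$$
For nonzero $u,v\ge0$ and $q=1-\rho^2$,
$$\langle u,T_\rho v\rangle\ \ge\ \|u\|_q\|v\|_q\,\exp\Big(\frac\rho q\,m(u^q)\cdot m(v^q)\Big).\tag{11}$$

Borell's reverse hypercontractivity [B] gives $\langle u,T_\rho v\rangle\ge\|u\|_{1-\rho}\|v\|_{1-\rho}$. If one function is even, (11) improves the exponent $1-\rho$ to $1-\rho^2$. This is the source of the square root in Eldan's theorem, because the derivatives of an antipodal function are even.

*Related ideas.* In Gaussian space, the exponent $1-\rho^2$ for even functions is due to Nakamura and Tsuji [NT]; see [CFL] for the extension beyond even functions. It is related to the Blaschke–Santaló inequality and to Fathi's symmetrized transport inequality [F]. Our coupling reveals the coordinates of two measures in opposite orders. It is a discrete counterpart of the time-reversal argument of Courtade, Fathi and Mikulincer [CFM].

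The bilinear level-two estimates in [E] and [CLWW] correspond to the $\rho^2$ term of (10) at $\rho=0$. Applying reverse hypercontractivity to derivatives comes from [KMS]; see also [C]. The smoothing and averaging over coordinates in Section 3 follow [E].

## 2. Proof of Theorem 5

Write $D(\cdot\|\cdot)$ for relative entropy. Let
$$h(a)=\tfrac{1+a}2\log(1+a)+\tfrac{1-a}2\log(1-a)$$
be the relative entropy of a sign with mean $a$ with respect to a uniform sign. Since $h(0)=h'(0)=0$ and $h''\ge1$, we have $h(a)\ge a^2/2$.

**Lemma 6.** For $a,b\in(-1,1)$ and $\rho\in[0,1)$, there is a strictly positive probability measure $K^{a,b}$ on $\{-1,1\}^2$ whose coordinates have means $a$ and $b$, and which satisfies
$$D(K^{a,b}\|P_\rho)\le\frac{h(a)+h(b)-\rho ab}{1-\rho^2}.$$

*Proof.* The measure $K_c(x,y)=(1+ax+by+cxy)/4$ has the required means. It is strictly positive exactly when $|a+b|-1<c<1-|a-b|$. This interval contains $c=ab$, which gives the product measure.

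Put $\Psi(c)=D(K_c\|P_0)$. Then $\Psi''>0$, and
$$\Psi'(c)=\frac14\log\frac{(1+c)^2-(a+b)^2}{(1-c)^2-(a-b)^2}$$
increases from $-\infty$ to $\infty$ on the interval. So the equation $\Psi'(c)=\theta$ defines a smooth function $c=c(\theta)$, with $c(0)=ab$.

Let $\rho=\tanh\theta$ with $\theta\ge0$, so that $4P_\rho(x,y)=e^{\theta xy}/\cosh\theta$. Define
$$\Delta(\theta)=D(K_{c(\theta)}\|P_{\tanh\theta})=\Psi(c(\theta))-\theta c(\theta)+\log\cosh\theta .$$
Then $\Delta(0)=h(a)+h(b)$ and $\Delta'(\theta)=\rho-c$.

The equation $\Psi'(c)=\theta$ rearranges to
$$e^{-2\theta}(1+c)^2-e^{2\theta}(1-c)^2=4ab\cosh2\theta-2(a^2+b^2)\sinh2\theta .$$
Since $e^{2\theta}=(1+\rho)/(1-\rho)$, the left side equals $4(c-\rho)-2(c-\rho)^2\sinh2\theta$. This is at most $4(c-\rho)$. Therefore
$$\Delta'(\theta)\le\frac{a^2+b^2}2\sinh2\theta-ab\cosh2\theta .$$
Integrating, and using $h(a)\ge a^2/2$ and $h(b)\ge b^2/2$, we get
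$$\begin{aligned}\Delta(\theta)&\le h(a)+h(b)+\frac{a^2+b^2}{2}\sinh^2\theta-ab\sinh\theta\cosh\theta\\ &\le\big(h(a)+h(b)-\rho ab\big)\cosh^2\theta .\end{aligned}$$
As $\cosh^2\theta=1/(1-\rho^2)$, we may take $K^{a,b}=K_{c(\theta)}$. ∎

**Lemma 7.** Let $\mu,\nu$ be probability measures on $\{-1,1\}^n$ with strictly positive densities $u,v$, and let $\rho\in[0,1)$. There is a strictly positive coupling $\pi$ of $\mu$ and $\nu$ such that
$$D(\pi\|P_\rho^{\otimes n})\le\frac{\operatorname{Ent}u+\operatorname{Ent}v-\rho\,m(u)\cdot m(v)}{1-\rho^2}.$$

*Proof.* Reveal $\mu$ forwards and $\nu$ backwards, by setting
$$a_j=\mathbb E_\mu[x_j\mid x_{<j}],\qquad b_j=\mathbb E_\nu[y_j\mid y_{>j}].$$
Then $\mathbb E_\mu a_j=m(u)_j$ and $\mathbb E_\nu b_j=m(v)_j$. The chain rule for entropy gives
$$\sum_j\mathbb E_\mu h(a_j)=\operatorname{Ent}u,\qquad\sum_j\mathbb E_\nu h(b_j)=\operatorname{Ent}v.\tag{12}$$

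Define
$$\pi(x,y)=\prod_{j=1}^nK_j,\qquad K_j=K^{a_j(x_{<j}),\,b_j(y_{>j})}(x_j,y_j).$$
The factor $K_j$ depends only on $x_{\le j}$ and $y_{\ge j}$. Its sum over $y_j$ is $\mu(x_j\mid x_{<j})$, which does not depend on $y$. Its sum over $x_j$ is $\nu(y_j\mid y_{>j})$, which does not depend on $x$.

Consequently, summing $\pi$ over $y_1,y_2,\dots,y_k$, in that order, replaces $K_1\cdots K_k$ by $\mu(x_{\le k})$. Likewise, summing over $x_n,x_{n-1},\dots,x_k$, in that order, replaces $K_k\cdots K_n$ by $\nu(y_{\ge k})$. In particular, $\pi$ is a probability measure with marginals $\mu$ and $\nu$.

Now sum over $y_1,\dots,y_{j-1}$ and then over $x_n,\dots,x_{j+1}$. This shows that the law of $(x_{\le j},y_{\ge j})$ under $\pi$ is
$$\mu(x_{<j})\,\nu(y_{>j})\,K_j .$$
Thus $x_{<j}$ and $y_{>j}$ are **independent** under $\pi$, and given them, $(x_j,y_j)$ has law $K^{a_j,b_j}$. By Lemma 6 and this independence,
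$$\begin{aligned}D(\pi\|P_\rho^{\otimes n})&=\sum_j\mathbb E_\pi\log\frac{K_j}{P_\rho(x_j,y_j)}=\sum_j\mathbb E_\pi D(K^{a_j,b_j}\|P_\rho)\\ &\le\sum_j\frac{\mathbb E_\mu h(a_j)+\mathbb E_\nu h(b_j)-\rho\,\mathbb E_\mu a_j\,\mathbb E_\nu b_j}{1-\rho^2}.\end{aligned}$$
Now apply (12). ∎

*Proof of Theorem 5.* By continuity we may assume $u,v>0$. For any strictly positive coupling $\pi$ of two measures $\mu,\nu$, Jensen's inequality gives
$$\log\langle u,T_\rho v\rangle=\log\mathbb E_\pi\Big[u(x)v(y)\frac{P_\rho^{\otimes n}(x,y)}{\pi(x,y)}\Big]\ge\mathbb E_\mu\log u+\mathbb E_\nu\log v-D(\pi\|P_\rho^{\otimes n}).$$
For (10), apply Lemma 7 to the measures with densities $u$ and $v$. Then $\mathbb E_\mu\log u=\operatorname{Ent}u$ and $\mathbb E_\nu\log v=\operatorname{Ent}v$.

For (11), apply it to the densities $\tilde u=u^q/\mathbb Eu^q$ and $\tilde v=v^q/\mathbb Ev^q$. Then $\mathbb E_\mu\log u=\log\|u\|_q+q^{-1}\operatorname{Ent}\tilde u$, and similarly for $v$, so the entropies cancel. ∎

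We will also use the standard bound
$$|m(u)|^2\le2\operatorname{Ent}u\tag{13}$$
for densities $u$. It follows from (12), since $(\mathbb E_\mu a_j)^2\le\mathbb E_\mu a_j^2\le2\mathbb E_\mu h(a_j)$.

## 3. The correlation inequalities

### 3.1 Two integrals

For $b\in\mathbb R$ define
$$J(b,\lambda)=\int_0^1\exp\Big(\frac{2b\rho-2\lambda\rho^2}{1-\rho^2}\Big)d\rho\qquad(\lambda\ge0),$$
$$G(b,\lambda)=\int_0^\infty e^{2by-2\lambda y^2}dy=\frac{1}{2\sqrt\lambda}R\Big(\frac b{\sqrt\lambda}\Big)\qquad(\lambda>0).$$
The function $G$ is decreasing in $\lambda$.

**Lemma 8.**

(i) For $\lambda\ge0$ and $\tau>0$, we have $\tau J(\tau b,\lambda)\ge G\big(b,(\lambda+\frac32)/\tau^2\big)$.

(ii) For $b,c\ge0$, not both zero, we have $\int_0^\infty e^{-bx-cx^2}dx\ge(b^2+4c)^{-1/2}$.

*Proof.* (i) Substitute $y=\rho/(1-\rho^2)$. Then $\rho^2\le\rho^2/(1-\rho^2)\le y^2$, and
$$\log\frac{dy}{d\rho}=\log\frac{1+\rho^2}{(1-\rho^2)^2}\le\rho^2+\frac{2\rho^2}{1-\rho^2}\le3y^2 .$$
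Hence $J(\tau b,\lambda)\ge G(\tau b,\lambda+\frac32)$. Rescaling $y$ by $\tau$ gives the claim.

(ii) Let $X$ be exponential with rate $\gamma=\sqrt{b^2+4c}$. By Jensen's inequality, the integral equals
$$\gamma^{-1}\mathbb Ee^{(\gamma-b)X-cX^2}\ge\gamma^{-1}e^{1-b/\gamma-2c/\gamma^2}=\gamma^{-1}e^{(1-b/\gamma)^2/2}\ge\gamma^{-1}.\qquad∎$$

### 3.2 The inequalities of Theorem 4

Let $D_if(x)=\frac12\big(f(x^{i\to1})-f(x^{i\to-1})\big)$. This function is nonnegative, and
$$D_if=\sum_{S\ni i}\hat f(S)\prod_{j\in S\setminus\{i\}}x_j.$$
Put
$$p(\rho)=\sum_i\langle D_if,T_\rho D_ig\rangle=\sum_{k\ge1}kW_k\rho^{k-1}.$$
Then $p\ge0$ on $[0,1]$, so for every $\tau\in(0,1]$,
$$\operatorname{Cov}(f,g)=\int_0^1p(\rho)\,d\rho\ge\tau\int_0^1p(\tau\rho)\,d\rho.\tag{14}$$

If $w_i=0$, then $D_if$ or $D_ig$ vanishes identically, and coordinate $i$ contributes nothing. For the other coordinates, consider the densities
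$$u_i=\frac{T_{\sqrt\tau}D_if}{\hat f(\{i\})},\qquad v_i=\frac{T_{\sqrt\tau}D_ig}{\hat g(\{i\})}.$$
Their Fourier expansions give
$$m(u_i)\cdot m(v_i)=2\tau\beta_i,\qquad \log(\|u_i\|_2\|v_i\|_2)=\lambda_i(\tau),\qquad p(\tau\rho)=\sum_iw_i\langle u_i,T_\rho v_i\rangle .$$
Jensen's inequality gives $\operatorname{Ent}u\le\log\mathbb Eu^2$ for every density $u$. Hence $\operatorname{Ent}u_i+\operatorname{Ent}v_i\le2\lambda_i(\tau)$. From (10) and (13) we obtain, for $0\le\rho<1$,
$$p(\tau\rho)\ge\sum_iw_i\exp\Big(\frac{2\tau\beta_i\rho-2\lambda_i(\tau)\rho^2}{1-\rho^2}\Big),\qquad \tau|\beta_i|\le\lambda_i(\tau).\tag{15}$$
Together with (14), this yields
$$\operatorname{Cov}(f,g)\ge\tau\sum_iw_i\,J(\tau\beta_i,\lambda_i(\tau)).\tag{16}$$
Lemma 8(i) now proves (7).

Next let $f,g$ be Boolean and take $\tau=1$. Fix $i$, and put $a=\sqrt{\log(1/I_i(f))}$ and $b=\sqrt{\log(1/I_i(g))}$. The densities $u_i,v_i$ are normalized indicators of sets of measures $I_i(f),I_i(g)$. Therefore
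$$w_i=\tfrac14I_i(f)I_i(g),\qquad\operatorname{Ent}u_i=a^2,\qquad\operatorname{Ent}v_i=b^2,\qquad2\lambda_i(1)=a^2+b^2 .$$
If $g$ is antipodal then $\beta_i=0$. Since $R(0)=\sqrt{\pi/2}$, inequality (7) becomes (8).

In general, (13) gives $\beta_i\ge-ab$. With $x=\rho/(1-\rho)$,
$$\frac{2ab\rho+(a^2+b^2)\rho^2}{1-\rho^2}=2abx+\frac{(a-b)^2\rho^2}{1-\rho^2}\le2abx+(a-b)^2x^2,$$
and $d\rho/dx=(1+x)^{-2}\ge e^{-2x}$. By Lemma 8(ii),
$$J(\beta_i,\lambda_i(1))\ge\frac1{\sqrt{4(1+ab)^2+4(a-b)^2}}=\frac1{2\sqrt{(1+a^2)(1+b^2)}}.$$
Substituting in (16) proves (9). Optimality of the constants is proved in Section 4.2.

### 3.3 Proof of Theorem 1

Choose
$$\tau=\frac{2L+1}{2L+2},\qquad\ell=L+\log(1+L).$$
For $k\ge2$ we have $k\tau^{k-1}(1-\tau)\le(1-1/k)^{k-1}\le\frac12$. Hence $k\tau^{k-1}\le1+L$ for all $k\ge1$. It follows that
$$\sum_iN_i^\tau(f)\le\sum_{S\ne\emptyset}|S|\tau^{|S|-1}\hat f(S)^2\le(1+L)\operatorname{Var}f,$$
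and likewise for $g$.

The weights $w_i/W_1$ sum to $1$, and $\sum_i(w_i/W_1)\beta_i=\beta$. By concavity of the logarithm and Cauchy–Schwarz,
$$\sum_i\frac{w_i}{W_1}\lambda_i(\tau)\le\log\frac{\sum_i\sqrt{N_i^\tau(f)N_i^\tau(g)}}{W_1}\le\log\frac{(1+L)\sigma}{W_1}=\ell .$$
Average (15) with these weights, using convexity of the exponential. This gives
$$p(\tau\rho)\ge W_1\exp\Big(\frac{2\tau\beta\rho-2\ell\rho^2}{1-\rho^2}\Big)\quad(0\le\rho<1),\qquad|\beta|\le\frac\ell\tau.\tag{17}$$
By (14),
$$\operatorname{Cov}(f,g)\ge\tau W_1J(\tau\beta,\ell).\tag{18}$$

Put $d=2L+1\ge1$. Then $1/\tau=1+1/d$ and $\ell\le d-1$, so
$$\frac{\ell+\frac32}{\tau^2}\le\ell+\frac32+\Big(d+\frac12\Big)\Big(\frac2d+\frac1{d^2}\Big)\le\ell+6=\bar L,\qquad\frac\ell\tau\le\ell+1.\tag{19}$$
Now (18) and Lemma 8(i) give $\operatorname{Cov}(f,g)\ge W_1G(\beta,\bar L)$, which is (5).

For (6), note that $\tau\to1$, $\tau\beta/L\to\alpha$ and $\ell/L\to1$. Restricting the integral in (18) to a short interval around any fixed $\rho\in(0,1)$ gives
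$$\liminf\frac1L\log\frac{\operatorname{Cov}(f,g)}{W_1}\ge\sup_{0<\rho<1}\frac{2\alpha\rho-2\rho^2}{1-\rho^2}.$$
With $\rho=\tanh\theta$, this supremum is
$$\sup_{\theta>0}\,(1+\alpha\sinh2\theta-\cosh2\theta)=1-\sqrt{1-\alpha^2}.\tag{20}$$
Since $W_1/\sigma=e^{-L}$, this proves (6). ∎

### 3.4 Proof of Corollary 2

Let $z=\beta/\sqrt{\bar L}$. Recall that passing from $g$ to $g^*$ replaces $z$ by $-z$.

(a) Cauchy–Schwarz in the integral defining $R$ gives $R(z)R(-z)\ge R(0)^2=\pi/2$. Apply (5) to $(f,g)$ and to $(f,g^*)$, and multiply.

(b) Lemma 8(ii) gives $R(z)\ge(z_-^2+2)^{-1/2}$. For $z\ge0$ we have $\Phi(z)\ge\frac12$, so $R(z)\ge\sqrt{\pi/2}\,e^{z^2/2}$.

(c) The hypothesis and (5) give $R(z)\le2/A$. Hence $z_-^2\ge A^2/4-2>0$. Apply the second part of (b) to $(f,g^*)$, and note that $e^{-1}\sqrt{\pi/8}>\frac15$.

(d) By (17) and (19), $|\beta|\le\bar L-5$, which proves the bound on $W_2$. Since $\bar L\ge6$, it also gives $4\beta^2+8\bar L\le4\bar L^2$. So (b) yields $\operatorname{Cov}(f,g)\ge W_1/(2\bar L)$.

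Finally, the two sides of the first inequality in (17) agree to first order at $\rho=0$. Comparing the coefficients of $\rho^2$ gives $3\tau^2W_3\ge W_1(2\tau^2\beta^2-2\ell)$. By (19), $\ell/\tau^2\le\bar L$, and the bound on $W_3$ follows. ∎

## 4. Optimality and Gaussian space

Write $C_{f,g}(\rho)=\operatorname{Cov}(f,T_\rho g)=\sum_{k\ge1}W_k\rho^k$.

**Lemma 9.** Suppose that $f_m,g_m$ have bounded variances and that $C_{f_m,g_m}\to C$ pointwise on $[0,1)$. Then $C$ is a power series on $[0,1)$, and $W_k(f_m,g_m)$ converges to its $k$th coefficient.

*Proof.* The coefficients are uniformly bounded, since $|W_k|\le\sigma$. So every subsequence has a further subsequence along which all coefficients converge. By dominated convergence, the limiting series equals $C$ on $[0,1)$. This determines its coefficients. ∎

### 4.1 Proof of Theorem 3

We use thresholds of sums of thresholds. Write $\lambda=\lambda_k$ and $b=b_k$, and set
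$$s=\sqrt{\lambda+b}+\sqrt{\lambda-b},\qquad t=\sqrt{\lambda+b}-\sqrt{\lambda-b}.$$
Then $s^2+t^2=4\lambda$ and $st=2b$.

**Gaussian half-lines.** Let $c(\rho)$ be the correlation coefficient of $1_{X>s}$ and $1_{Y>t}$, where $(X,Y)$ is a standard bivariate normal pair with correlation $\rho$. By Plackett's classical identity, the $\rho$-derivative of $\Pr(X>s,Y>t)$ is the joint density at $(s,t)$. Hence
$$c(\rho)=r\int_0^\rho\exp\Big(\frac{2by-2\lambda y^2}{1-y^2}\Big)\frac{dy}{\sqrt{1-y^2}},\qquad 
r=\frac{\varphi(s)\varphi(t)}{\sqrt{\Phi(s)\Phi(-s)\Phi(t)\Phi(-t)}}.\tag{21}$$
Since $\Phi(x)\Phi(-x)\asymp\varphi(x)/(1+|x|)$, we have $r=e^{-\lambda+O(\log\lambda)}$. Expanding (21) at $0$ gives
$$c(\rho)=r\Big(\rho+b\rho^2+\tfrac13\big(2b^2-2\lambda+\tfrac12\big)\rho^3+\cdots\Big).$$
Put $Q=c(1)/r$.

**Boolean functions.** On $\{-1,1\}^m$, with $m$ large and odd, take the indicators of $\{\sum_jx_j>s\sqrt m\}$ and $\{\sum_jx_j>t\sqrt m\}$. Let $\xi$ and $\eta$ be these indicators normalized to have mean $0$ and variance $1$. By the bivariate central limit theorem, $C_{\xi,\eta}\to c$ pointwise on $[0,1]$ as $m\to\infty$.

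On $N$ disjoint blocks $x^1,\dots,x^N$ of size $m$, with $N$ odd, define the increasing Boolean functions
$$f=1\Big\{\sum_{j=1}^N\xi(x^j)>0\Big\},\qquad g=1\Big\{\sum_{j=1}^N\eta(x^j)>0\Big\}.$$
As $N\to\infty$, their means tend to $\frac12$. The central limit theorem and Sheppard's formula, $\Pr(X>0,Y>0)=\frac14+\frac1{2\pi}\arcsin\rho$, give
$$C_{f,g}(\rho)\to\frac1{2\pi}\arcsin C_{\xi,\eta}(\rho)\qquad(0\le\rho\le1).$$
Let $N\to\infty$ and then $m\to\infty$, applying Lemma 9 each time. We obtain
$$W_1\to\frac r{2\pi},\qquad\beta\to b,\qquad L\to\log\frac{\pi}{2r}=\lambda+O(\log\lambda),$$
$$\frac{\operatorname{Cov}(f,g)}{W_1}\to\frac{\arcsin(rQ)}r,\qquad\frac{W_3}{W_1}\to\frac{2b^2-2\lambda+\frac12}3+\frac{r^2}6 .$$

For each $k$, choose $m$ and then $N$ so large that the means, $\beta$, $L$ and $W_3/W_1$ are within $1/k$ of their limits. Require also that $\operatorname{Cov}(f,g)/W_1$ and $G(\beta,\bar L)$ are within a factor $1+1/k$ of their limits. This defines $f_k,g_k$.

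**Part (a).** Substituting $x=y/\sqrt{1-y^2}$ in (21), and using $x\le x\sqrt{1+x^2}\le x+x^2$, gives for large $k$
$$Q=\int_0^\infty e^{2bx\sqrt{1+x^2}-2\lambda x^2}\frac{dx}{1+x^2}\le G(b,\lambda-b_+).$$
Here $b_+=O(\sqrt\lambda)$. So $Q$ is bounded, $rQ\to0$, and $\arcsin(rQ)/r\sim Q$.

The function $R$ is continuous and positive, and $R(z)\sim1/|z|$ as $z\to-\infty$. Since $b/\sqrt\lambda$ is bounded above, it follows that $G(b,\lambda')\sim G(b,\lambda)$ whenever $\lambda'\sim\lambda$. Therefore
$$\operatorname{Cov}(f_k,g_k)\le(1+o(1))\,W_1G(\beta,\bar L).$$
Together with (5), this proves (a).

**Part (b).** By (20) and (21), $Q\le\frac\pi2\exp\big(\lambda-\sqrt{\lambda^2-b^2}\big)$. Since $\arcsin x\le\pi x/2$ on $[0,1]$ and $L\sim\lambda$,
$$\frac{\operatorname{Cov}(f_k,g_k)}{W_1}\le\exp\Big(\big(1-\sqrt{1-\alpha^2}+o(1)\big)L\Big).$$
This is the reverse of (6).

**Part (c).** If $b=0$ then $t=0$, so $g_k$ is a majority of majorities and is antipodal. The limit of $W_3/W_1$ above is $-\frac23\lambda+O(1)$. ∎

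### 4.2 The constants in Theorem 4

We use Hamming balls, as in [T]. Let $n$ be odd, let $s=n^{1/10}$, let $f=1\{\sum_jx_j>s\sqrt n\}$, and let $M$ be majority. The local and tail forms of the de Moivre–Laplace theorem hold for $s=o(n^{1/6})$ [Fe, Ch. VII]. They give
$$\mathbb Ef\sim\frac{\varphi(s)}s,\qquad I_i(f)=I_i(f^*)\sim\frac{2\varphi(s)}{\sqrt n},\qquad I_i(M)\sim\frac{2\varphi(0)}{\sqrt n}.$$
In particular, both $\log(1/I_i(f))$ and $\log(1/(I_i(f)I_i(M)))$ are asymptotic to $s^2/2$.

Since $f\le M\le f^*$,
$$\operatorname{Cov}(f,M)=\tfrac12\mathbb Ef\sim\frac{\varphi(s)}{2s},\qquad\operatorname{Cov}(f,f^*)=(\mathbb Ef)^2\sim\frac{\varphi(s)^2}{s^2}.$$
The right side of (8) for $(f,M)$ is asymptotic to
$$\frac{\sqrt\pi}8\cdot\frac{4\varphi(s)\varphi(0)}{s/\sqrt2}=\frac{\varphi(s)}{2s}.$$
The right side of (9) for $(f,f^*)$ is asymptotic to
$$\frac18\cdot\frac{4\varphi(s)^2}{s^2/2}=\frac{\varphi(s)^2}{s^2}.$$
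So both constants are optimal, which completes the proof of Theorem 4. ∎

### 4.3 Gaussian space

Let $\gamma_d$ be standard Gaussian measure on $\mathbb R^d$. For $f,g\in L^2(\gamma_d)$, let $W_k$ be the inner product of their degree-$k$ Hermite components.

**Proposition 10.** Theorem 1 and Corollary 2 hold for coordinatewise increasing $f,g\in L^2(\gamma_d)$ with $W_1>0$.

*Proof.* First let $f,g$ be bounded and continuous. Replace each Gaussian coordinate by a normalized sum of $m$ signs. The resulting functions on the cube are increasing. By the central limit theorem and Lemma 9, their variances, their covariance and each $W_k$ converge to the Gaussian ones.

So (5) and the inequalities in Corollary 2(d) pass to the limit. Inequality (18) does too, by Fatou's lemma. The remaining assertions were deduced from these.

For general $f,g$, truncation followed by Ornstein–Uhlenbeck smoothing gives bounded continuous increasing approximations in $L^2(\gamma_d)$. The same limiting argument then applies. ∎
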